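\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}[thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Kf{\mathbf{K}}
\newcommand\Vf{\mathbf{V}}
\newcommand\Lf{\mathbf{L}}
\newcommand\Uf{\mathbf{U}}
\newcommand\Qf{\mathbf{Q}}
\newcommand\Gf{\mathbf{G}}
\newcommand\Wf{\mathbf{W}}
\newcommand\Bf{\mathbf{B}}
\newcommand\Hf{\mathbf{H}}
\newcommand\SL{\mathbf{SL}}
\newcommand\kt{\mathfrak{k}}
\newcommand\vt{\mathfrak{v}}
\newcommand\lt{\mathfrak{l}}
\newcommand\ut{\mathfrak{u}}
\newcommand\wt{\mathfrak{w}}
\newcommand\ft{\mathfrak{f}}
\newcommand\nt{\mathfrak{n}}
\newcommand\slt{\mathfrak{sl}}
\newcommand\cE{\mathcal{E}}
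\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\DD{\mathbb{D}}
\newcommand\HNR{$\mathrm{HNR}$}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Coherent cohomology and homogeneous $CR$ manifolds]
{Coherent cohomology of canonical embeddings of compact homogeneous $CR$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32V30; Secondary: 32C35, 32M10, 32W10}
\keywords{homogeneous $CR$ manifold, canonical embedding, coherent sheaf,
tangential Cauchy--Riemann complex, Dolbeault cohomology}

\begin{document}

\begin{abstract}
Let $M_0$ be an $\nt$-reductive compact homogeneous $CR$ manifold and $M_-$ its
canonical complex realization. We prove that restriction from $M_-$ to $M_0$ is an
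isomorphism on the cohomology of a coherent sheaf in a set of degrees determined by the
Levi forms and by the homological dimension of the sheaf. This removes the horocyclic
nilradical hypothesis from a theorem of Marini and Nacinovich and enlarges its range.
Under that hypothesis the new range is exact. On Dolbeault groups, restriction is
bijective if and only if the $CR$ cohomology group is finite dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

This paper studies the degrees in which the restriction map
\begin{equation}\label{res}
H^j(M_-,\cF)\longrightarrow H^j(M_0,\cF)
\end{equation}
is an isomorphism. Here $M_0=\Kf_0/\Vf_0$ is a compact homogeneous $CR$ manifold of $CR$
dimension $n$, which is $\nt$-reductive in the sense of \cite{AMN}, $M_-=\Kf/\Vf$ is its
canonical complex realization, and $\cF$ is a coherent analytic sheaf on $M_-$. Every
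algebraic homogeneous space of a complex reductive group arises as such an $M_-$.

Marini and Nacinovich \cite{MN} treated the case where $M_0$ is $r$-pseudoconcave. They
used Mostow's fibration to construct an exhaustion function and applied the theory of
Andreotti and Grauert \cite{AG}. In this way they showed that \eqref{res} is an
isomorphism of finite dimensional spaces for $j<r-\hd(\cF)$, where $\hd$ is the homological
dimension. For $j>n-r$ they reached the same conclusion under an additional algebraic
hypothesis, called {\HNR}, which makes their exhaustion function smooth
\cite[Theorems 6.6, 6.8, 6.12]{MN}. Without {\HNR}, the range $j>n-r$ was obtained for the
Dolbeault groups of small tubes around $M_0$ in \cite{MN2}. Levi-flat minimal orbits in
flag manifolds had been considered by Altomani \cite{Al}. Recently Ullah \cite{Ul}
determined when restriction is bijective on functions for the Matsuki orbits of
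$\mathbf{SU}(p,q)$ in Grassmannians.

Let $e_+(\xi)$ and $e_-(\xi)$ count the positive and the negative eigenvalues of the Levi
form of $M_0$ at a characteristic covector $\xi$. Our main result, Theorem~\ref{main},
applies to every $\nt$-reductive $M_0$. It shows that \eqref{res} is an isomorphism of
finite dimensional spaces as soon as
\begin{equation}\label{range}
e_+(\xi)>n-j\quad\text{or}\quad e_-(\xi)>j+\hd(\cF),\qquad\text{for each }\xi\neq0 .
\end{equation}
Thus the isomorphisms of \cite{MN} hold without {\HNR}. Moreover, no pseudoconcavity is
required, and \eqref{range} can hold in intermediate degrees. For a vector bundle and a
hypersurface with nondegenerate Levi form of signature $(a,b)$, it excludes only $j=a$ and
$j=b$. The proof uses \eqref{range} only through a compactness property of the Kohn
Laplacian, and so it also covers some manifolds with vanishing scalar Levi forms.

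We prove two converse statements. In the {\HNR} class, \eqref{range} is \emph{necessary
and sufficient} for the conclusion to hold for all coherent sheaves with a given bound on
the homological dimension (Theorem~\ref{converse}). For arbitrary $\nt$-reductive $M_0$,
and in every bidegree, the map $H^{p,j}(M_-)\to H^{p,j}(M_0)$ is bijective \emph{if and
only if} $H^{p,j}(M_0)$ is finite dimensional (Theorem~\ref{dichotomy}). In the remaining
degrees it can even fail to be injective (Example~\ref{nine}).

Instead of exhausting $M_-$, we work on the complexification $X$ of the real manifold
$M_0$. This is a Stein manifold fibered over $M_-$, and both sides of \eqref{res} are
computed by a relative de Rham complex on $X$, as in Eastwood, Gindikin and Wong
\cite{EGW}. After resolving $\cF$, the differential becomes a perturbation of order zero
of an invariant operator. Fredholm theory in spaces of exponentially decreasing Fourier
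series then extends cohomology classes from $M_0$ to all of $X$. This method does not give
an $(n-r)$-pseudoconvex exhaustion function of $M_-$. One is constructed in \cite{MN} under
{\HNR}, and we leave its existence open in general. We also leave open whether the
compactness property is necessary for the comparison of all vector bundles outside the
{\HNR} class.

In \S\ref{sec2} we fix the notation and introduce the conditions on $M_0$. Section
\ref{sec3} collects the facts about $X$ that we need, and \S\ref{sec4} contains the
homotopy formula on which the main theorem rests. The comparison theorems and the examples
are in \S\ref{sec5}.

\section{\texorpdfstring{$\nt$-reductive $CR$}{n-reductive CR} manifolds and their Levi forms}
\label{sec2}

\subsection{The canonical embedding}
Let $\Kf_0$ be a compact group of unitary matrices and $\Kf$ its complexification, with
Lie algebras $\kt_0$ and $\kt$. We take $\Kf_0$ connected, since one can argue on each
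component of $M_0$. Conjugation in $\kt$ is $\bar Z=-Z^*$, and $\kt$ carries the Hermitian
product $\tr(Z_1Z_2^*)$.

An invariant $CR$ structure on $M_0=\Kf_0/\Vf_0$ is given by the subalgebra $\vt\subset\kt$
which is the inverse image of $T^{0,1}M_0$ at the base point. It is
\emph{$\nt$-reductive} if $\vt=\lt\oplus\ut$, where $\lt=\vt\cap\bar\vt$ and $\ut$ is the
ideal of nilpotent matrices in the radical of $\vt$. We assume this throughout. By
\cite{AMN}, $\vt$ is then the Lie algebra of an algebraic group $\Vf=\Lf\ltimes\Uf$, where
$\Lf$ is the complexification of $\Vf_0$ and $\Uf=\exp(\ut)$, and
$M_0\hookrightarrow M_-=\Kf/\Vf$ is a generic $CR$ embedding. The $CR$ dimension is
$n=\dim\ut$.

For a coherent sheaf $\cF$ on $M_-$, $\hd(\cF)$ is the maximum of the projective dimensions
of its stalks. We denote by $H^j(M_0,\cF)$ the cohomology of the restricted sheaf
$\cF|_{M_0}$, that is, the inductive limit of the cohomologies of the neighborhoods of
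$M_0$. If $\cF$ is locally free, $H^j_\infty(M_0,\cF)$ is the cohomology of the tangential
Cauchy--Riemann complex on smooth $\cF$-valued forms. For the sheaf of holomorphic
$p$-forms this is $H^{p,j}(M_0)$.

\subsection{Conditions \texorpdfstring{$Y(j)$ and $C(j)$}{Y(j) and C(j)}}
The characteristic covectors at the base point are parametrized by
\[
\ft_0=\{\xi\in i\kt_0\mid \tr(\xi Z)=0\ \text{ for all } Z\in\vt\},
\]
and the scalar Levi form at $\xi$ is
\begin{equation}\label{levi}
\cL_\xi(Z)=\tr(\xi[Z,Z^*])=\tr([\xi,Z]Z^*),\qquad Z\in\ut .
\end{equation}
Let $(e_+(\xi),e_-(\xi))$ be its signature. The manifold $M_0$ is \emph{$r$-pseudoconcave}
if $e_\pm(\xi)\geq r$ for all $\xi\neq0$.

We write $d$ for the tangential Cauchy--Riemann operator and $\Box=dd^*+d^*d$ for the Kohn
Laplacian on scalar $(0,*)$-forms, with respect to invariant metrics.

\begin{defn}
We say that $M_0$ satisfies $Y(j)$ if there is no nonzero $\xi\in\ft_0$ with
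$e_-(\xi)\leq j\leq n-e_+(\xi)$. We say that it satisfies $C(j)$ if $(1+\Box)^{-1}$ is
compact on square integrable $(0,j)$-forms.
\end{defn}

Both conditions hold trivially for $j>n$. Since $e_-(\xi)\leq n-e_+(\xi)$, condition
\eqref{range} means that $Y(i)$ holds for $j\leq i\leq j+\hd(\cF)$. The next lemma is
known (see e.g.\ \cite{SW}), and we recall its short proof.

\begin{lem}\label{YC}
Condition $Y(j)$ implies $C(j)$.
\end{lem}

\begin{proof}
By Rellich's lemma it suffices to bound the Sobolev norm $\|f\|^2_{1/2}$ of a smooth
$(0,j)$-form by a multiple of $Q(f)=\|df\|^2+\|d^*f\|^2+\|f\|^2$. If $\Psi$ is a
pseudodifferential operator of order zero with scalar symbol, then $Q(\Psi f)\leq CQ(f)$.
So we need only prove the bound for $\Psi f$, with $\Psi$ microsupported near a given
nonzero covector $\xi$. If $\xi$ is not characteristic, this follows from ellipticity.

Let $\xi$ be characteristic. Choose a local orthonormal frame $Z_1,\dots,Z_n$ of
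$T^{0,1}M_0$ such that the principal symbol of $[Z_a,Z_b^*]$ at $\xi$ is
$\ell_a\delta_{ab}$. Up to a common nonzero factor, the $\ell_a$ are the eigenvalues of the
Levi form. Modulo terms of order zero, $d$ equals $d_0=\sum\epsilon_aZ_a$, where
$\epsilon_a$ is exterior multiplication by the dual frame. We have
\[
\|d_0f\|^2+\|d_0^*f\|^2=\sum_a\|Z_af\|^2+\sum_{a,b}(\epsilon_a\epsilon_b^*[Z_a,Z_b^*]f,f).
\]
Use $\|Z_af\|^2\geq-([Z_a,Z_a^*]f,f)$ when $\ell_a<0$, and $\|Z_af\|^2\geq0$ otherwise. The
right hand side is then at least $(Pf,f)$, for a symmetric first order operator $P$. The
symbol of $P$ at $\xi$ is diagonal, with entries
\[
\sum_{a\in J,\ \ell_a>0}\ell_a+\sum_{a\notin J,\ \ell_a<0}|\ell_a|,
\qquad J\subset\{1,\dots,n\},\quad |J|=j .
\]
These are all positive by $Y(j)$, and G\aa rding's inequality gives the bound.
\end{proof}

\section{Some remarks on \texorpdfstring{$\Kf/\Lf$}{K/L}}\label{sec3}

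Since $\Lf$ is reductive, $X=\Kf/\Lf$ is affine, hence Stein. It contains $M_0$ as a
totally real submanifold of maximal dimension, so $M_0$ has a basis of Stein neighborhoods
in $X$. The projection $\pi:X\to M_-$ is a holomorphic fiber bundle with fiber
$\Uf\simeq\C^n$, and it is the identity on $M_0$.

\subsection{The relative de Rham complex}
Let $\Omega^a$ be the sheaf of holomorphic $a$-forms along the fibers of $\pi$. It
corresponds to the homogeneous bundle $\Kf\times_{\Lf}\Lambda^a\ut^*$. The isomorphism
$T^{1,0}X|_{M_0}\simeq\C TM_0$ takes $\ker d\pi$ to $T^{0,1}M_0$. Therefore the relative
differential restricts on $M_0$ to the tangential Cauchy--Riemann operator, and we denote
it also by $d$. Being $\pi^{-1}\cO_{M_-}$-linear, it acts on $\Omega^\bullet\otimes\pi^*\cF$
for every coherent $\cF$. For $D$ open in $X$ we obtain a complex of Fr\'echet spaces
\[
C^\bullet(D)=\Gamma(D,\Omega^\bullet\otimes\pi^*\cF).
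\]
Let $C^\bullet(M_0)$ be the corresponding complex of germs along $M_0$.

\begin{lem}[cf.\ \cite{Bu,EGW}]\label{derham}
The map \eqref{res} is identified with the map induced in cohomology by
$C^\bullet(X)\to C^\bullet(M_0)$.
\end{lem}

\begin{proof}
The homotopy operator of the Poincar\'e lemma along the fibers is linear over the functions
on the base. Hence $\Omega^\bullet\otimes\pi^*\cF$ is a resolution of $\pi^{-1}\cF$ by
coherent sheaves. By Cartan's Theorem B, $C^\bullet(D)$ computes
$H^\bullet(D,\pi^{-1}\cF)$ when $D$ is Stein. For $D=X$ this is $H^\bullet(M_-,\cF)$,
because $\pi$ is a bundle with fiber $\C^n$ (see \cite[\S2.7]{KS}). When $D$ shrinks to
$M_0$ we obtain $H^\bullet(M_0,\cF)$, because $\pi$ is the identity on $M_0$.
\end{proof}

For locally free $\cF$, $C^\bullet(M_0)$ is the tangential complex on real-analytic forms.
Including it in the smooth complex we get a map
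\begin{equation}\label{ressmooth}
H^j(M_-,\cF)\longrightarrow H^j_\infty(M_0,\cF).
\end{equation}
It agrees with the restriction of Dolbeault forms, since both maps are induced by the
inclusion of $\cF|_{M_0}$ in the complex of sheaves of smooth tangential forms.

\subsection{Twisted resolutions}\label{sstwist}
Let $h=\hd(\cF)$ and let $D\Subset X$ be a Stein neighborhood of $M_0$. As $\pi$ is flat,
Cartan's theorems give a resolution on $D$
\[
0\to\cP^{-h}\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }\cP^0
\xrightarrow{\ \varepsilon\ }\pi^*\cF\to0
\]
in which each $\cP^{-i}$ is a direct summand of some $\cO^{N_i}$. Set
\[
\cT^l=\bigoplus_{i=0}^h\Omega^{l+i}\otimes\cP^{-i}.
\]
We extend $\delta$ to $\cT^\bullet$ with the usual sign rule, and we extend $\varepsilon$ to
a map $\cT^l\to\Omega^l\otimes\pi^*\cF$ vanishing on the summands with $i>0$. The following
construction is that of Toledo and Tong \cite{TT} and Block \cite{Bl}.

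\begin{lem}\label{twist}
There is an operator $\DD:\cT^l\to\cT^{l+1}$ such that
\[
\DD^2=0,\qquad \varepsilon\DD=d\varepsilon,\qquad
\DD(\omega f)=(d\omega)f+(-1)^a\omega\,\DD f\quad\text{for }\omega\in\Omega^a .
\]
For every Stein open $D'\subset D$, the map
$\varepsilon:\Gamma(D',\cT^\bullet)\to C^\bullet(D')$ is a quasi-isomorphism and is onto on
cocycles. The same holds for germs along $M_0$.
\end{lem}

\begin{proof}
We construct $\DD=\DD_0+\dots+\DD_n$, where $\DD_a$ raises the form degree by $a$. By
Theorem B, maps from $\cP^{-i}$ lift through surjections of coherent sheaves on $D$.

Put $\DD_0=\delta$. Each $\cP^{-i}$ has a relative connection, being a summand of a trivial
bundle. Correcting these connections by $\cO$-linear maps, successively for
$i=0,1,\dots,h$, we obtain a connection $\DD_1$ with $\varepsilon\DD_1=d\varepsilon$ and
$\delta\DD_1+\DD_1\delta=0$.

Let $a\geq2$, and suppose that the square of $\DD'=\DD_0+\dots+\DD_{a-1}$ raises the form
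degree by at least $a$. This square is $\Omega^\bullet$-linear and commutes with $\DD'$.
Hence its lowest component $\Theta:\cP^{-i}\to\Omega^a\otimes\cP^{-i+2-a}$ commutes with
$\delta$. It maps $\cP^0$ into the image of $\delta$: for $a>2$ this follows from
exactness, and for $a=2$ from $\varepsilon\Theta=d^2\varepsilon=0$. Successive liftings
give an $\Omega^\bullet$-linear operator $\DD_a$ of degree one with
$\delta\DD_a+\DD_a\delta=-\Theta$. Its image has no component in
$\Omega^\bullet\otimes\cP^0$, so $\varepsilon\DD_a=0$. This completes the induction.

Filtering by the form degree and using Theorem B, we see that $\varepsilon$ is a surjective
quasi-isomorphism on $D'$. Its kernel is then acyclic, so cocycles lift to cocycles. The
statement on germs follows by passing to the limit.
\end{proof}

\subsection{Fourier series and weights}
We identify the sections of a homogeneous bundle $\Kf\times_{\Lf}E$ over $M_0$ with the
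$\Vf_0$-equivariant functions $f:\Kf_0\to E$. Let $f_{[\lambda]}$ be the Peter--Weyl
component of $f$ belonging to the representation $\tau_\lambda$ of highest weight
$\lambda$, and write
\[
f=\sum_{m\geq0}f_m,\qquad f_m=\sum_{m\leq|\lambda|<m+1}f_{[\lambda]} .
\]
Each $f_m$ extends to a holomorphic section on $X$. The section $f$ is smooth if and only
if the $L^2$ norms $\|f_m\|$ decrease faster than every power of $m$. For $t>0$, let $X_t$
be the image in $X$ of $\{k\exp(H)\mid k\in\Kf_0,\ H\in i\kt_0,\ |H|<t\}$. These sets are
open, connected and relatively compact. They exhaust $X$ and form a basis of neighborhoods
of $M_0$.

\begin{lem}[cf.\ \cite{La}]\label{fourier}
A section $f$ extends holomorphically to $X_t$ if and only if $\|f_m\|=O(e^{-sm})$ for
every $s<t$. On each compact subset of $X_t$, the extension is bounded by a constant times
$\sup_m e^{tm}\|f_m\|$.
\end{lem}

\begin{proof}
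For a scalar component of $f$ write
$f_{[\lambda]}(g)=d_\lambda\tr(A_\lambda\tau_\lambda(g))$, with
$d_\lambda=\dim\tau_\lambda$. Then
$\|f_{[\lambda]}\|^2=d_\lambda\tr(A_\lambda^*A_\lambda)$. We have
$\|\tau_\lambda(\exp H)\|\leq e^{|\lambda||H|}$, and both $d_\lambda$ and the number of
dominant weights in a ball grow polynomially. This proves sufficiency and the last
assertion.

Conversely, let $f$ be holomorphic on $X_t$ and let $|H|=s<t$. By analytic continuation,
$k\mapsto f(k\exp H)$ has Fourier coefficients $\tau_\lambda(\exp H)A_\lambda$. Hence
$d_\lambda\tr(A_\lambda^*\tau_\lambda(\exp 2H)A_\lambda)\leq C_s$. Averaging over the
adjoint orbit of $H$ and using Schur's lemma, we get
$\|f_{[\lambda]}\|^2\tr\tau_\lambda(\exp2H)\leq C_sd_\lambda$. For $H$ with
$\lambda(H)=s|\lambda|$, the trace is at least $e^{2s|\lambda|}$. As $s<t$ is arbitrary,
this proves necessity.
\end{proof}

Fix $T>0$. We call \emph{admissible} the weights $w(m)=e^{tm}$ with $0\leq t\leq T$ and
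$w(m)=(1+m)^s$ with $s\geq0$. Let $\cH_w$ be the Hilbert space of sections with
$\sum w(m)^2\|f_m\|^2<\infty$. For $w=e^{tm}$ we write $\cH_t$. Thus
$\cH_T\subset\cH_w\subset\cH_0=L^2$.

\begin{lem}\label{mult}
A holomorphic map $A$ between homogeneous bundles, defined on $X_{T+1}$ and not necessarily
invariant, acts boundedly on $\cH_w$ for every admissible $w$.
\end{lem}

\begin{proof}
By Lemma~\ref{fourier}, $A=\sum A_l$ with $\sup_{M_0}|A_l|=O(e^{-(T+1/2)l})$. The highest
weights in $\tau_\lambda\otimes\tau_\mu$ are sums of $\lambda$ and of a weight of
$\tau_\mu$. So $A_lf_m$ has components only in the indices $m'$ with $|m'-m|\leq l+1$.
Therefore $A_l$ is a sum of $2l+3$ operators, each of which shifts the index by a fixed
amount and has $L^2$ norm at most $\sup_{M_0}|A_l|$. Since $w(m')\leq w(m)w(l+1)$, the norm
of $A_l$ on $\cH_w$ is at most $(2l+3)\,w(l+1)\sup_{M_0}|A_l|$. These bounds are summable.
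\end{proof}

\section{A homotopy formula with weights}\label{sec4}

We keep the notation of \S\ref{sstwist}, with $X_{T+1}\subset D$. The inclusions
$\cP^{-i}\subset\cO^{N_i}$ and the corresponding projections give holomorphic bundle maps
\[
\cT^l\xrightarrow{\ \iota\ }\bigoplus_{i=0}^h\Omega^{l+i}\otimes\C^{N_i}
\xrightarrow{\ \varpi\ }\cT^l,\qquad\varpi\iota=1 .
\]
The bundle in the middle is homogeneous. Let $\cH^l_w$ be the space of sections $f$ of
$\cT^l$ over $M_0$ with $\iota f\in\cH_w$. It is a Hilbert space, because $\iota\varpi$ is a
bounded idempotent. On $M_0$ the operator $\DD$ is a first order differential operator,
which we apply in the sense of distributions.

\begin{prop}\label{homotopy}
Assume that $C(i)$ holds for $j\leq i\leq j+h$. Then there are a finite dimensional space
$\Hf\subset\cH_T^j$ of cocycles, a bounded projection $\Pi:\cH_0^j\to\Hf$, and an operator
$B:\cH_0^j\to\cH_0^{j-1}$ which is bounded from $\cH_w^j$ to $\cH_w^{j-1}$ for every
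admissible $w$, with the following properties.
\begin{enumerate}
\item $f=\Pi f+\DD Bf$ for every cocycle $f\in\cH_0^j$, and $\Pi$ vanishes on
$\cH_0^j\cap\DD\cH_0^{j-1}$.
\item For $l=j,j+1$ and $w$ admissible, $\cH_w^l\cap\DD\cH_0^{l-1}\subset\DD\cH_w^{l-1}$.
\item For $l=j-1,j$ and $w$ admissible, the cocycles of $\cH_T^l$ are dense among those of
$\cH_w^l$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Leibniz rule, $A=\iota\DD-d\iota$ and $A'=\DD\varpi-\varpi d$ are holomorphic bundle
maps on $D$. By Lemma~\ref{mult} they are bounded for all admissible weights. For
$u\in\cH_w^l$ put $u^{(\nu)}=\varpi\sum_{m\leq\nu}(\iota u)_m$. Both $u^{(\nu)}$ and
$\DD u^{(\nu)}$ lie in $\cH_T$, and $u^{(\nu)}\to u$ in $\cH_w^l$. If $\DD u\in\cH_w^{l+1}$,
then $d\iota u=\iota\DD u-Au\in\cH_w$. As $d$ commutes with truncation, in this case
\begin{equation}\label{graph}
\DD u^{(\nu)}=\varpi\sum_{m\leq\nu}(d\iota u)_m+A'\sum_{m\leq\nu}(\iota u)_m
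\longrightarrow\DD u\quad\text{in }\cH_w^{l+1}.
\end{equation}

\emph{A parametrix.} Put $R_0=d^*(1+\Box)^{-1}=(1+\Box)^{-1}d^*$. The operators $R_0$ and
$(1+\Box)^{-1}$ preserve the index $m$ and have norm at most one. Let $\mu_m$ be the least
eigenvalue of $\Box$ on the finite dimensional space of $(0,i)$-forms of index $m$.
Condition $C(i)$ means that $\mu_m\to\infty$. On forms of index $m$ and of degree $i$ or
$i+1$, the norm of $R_0$ is at most $(1+\mu_m)^{-1/2}$. Hence, on every $\cH_w$, $C(i)$
makes $(1+\Box)^{-1}$ compact in degree $i$, and $R_0$ compact in degrees $i$ and $i+1$.
For $R=\varpi R_0\iota$ we have
\begin{equation}\label{param}
\DD R+R\DD=1-S,\qquad S=\varpi(1+\Box)^{-1}\iota-A'R_0\iota-\varpi R_0A .
\end{equation}
The form degrees occurring in $\cT^j$ are $j,\dots,j+h$, and those occurring in $\cT^{j+1}$
are $j+1,\dots,j+h+1$. So $S$ is compact on every $\cH_w^j$.

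\emph{Independence of the weight.} For each $\nu$, the operator $(1-S)^\nu$ is Fredholm of
index zero on $\cH_T^j$ and on $\cH_w^j$. Its kernel on the first space is contained in its
kernel on the second. By density, its cokernel on the first space maps onto its cokernel on
the second. Comparing dimensions, we see that the two kernels coincide. Thus the
generalized kernel $N$ of $1-S$ is a finite dimensional subspace of $\cH_T^j$ independent
of $w$. For large $\nu$ we have the Riesz decompositions
\[
\cH_w^j=N\oplus(1-S)^\nu\cH_w^j,
\]
and they are compatible with the inclusions in $\cH_0^j$. Let $P$ be the projection onto
$N$. Let $G$ be zero on $N$ and the inverse of $1-S$ on the second summand. Then $P$ and
$G$ are bounded on every $\cH_w^j$, and
\[
1=P+(1-S)G=P+G(1-S).
\]
The space $Z$ of cocycles in $\cH_0^j$ is closed, and it is $S$-invariant by \eqref{param}.
The Riesz decomposition of $S|_Z$ shows that $P$ and $G$ preserve $Z$. Therefore
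\begin{equation}\label{prehom}
f=Pf+\DD RGf,\qquad f\in Z .
\end{equation}

\emph{Proof of} (1). Put $N_1=N\cap\DD\cH_T^{j-1}$, and choose a decomposition
$N=\Hf\oplus N_1\oplus N_2$ with $N\cap Z=\Hf\oplus N_1$. Let $\Pi$ and $P_1$ be the
components of $P$ in $\Hf$ and in $N_1$. Choose a linear map $\sigma:N_1\to\cH_T^{j-1}$
with $\DD\sigma=1$, and set $B=RG+\sigma P_1$. Then \eqref{prehom} gives
$f=\Pi f+\DD Bf$. If $f=\DD u$ with $u$ and $f$ in $\cH_T$, then
$Pf=\DD(u-RGf)\in N_1$, so $\Pi f=0$. By \eqref{graph} the same holds when $u$ and $f$ are
in $\cH_0$.

\emph{Proof of} (2). For $l=j$ this follows from (1). Let $g=\DD u\in\cH_w^{j+1}$ with
$u\in\cH_0^j$. The form $\DD Ru=(1-S)u-Rg$ belongs to $Z$, and
\[
u=Pu+GRg+G\DD Ru .
\]
The last term is a cocycle. Hence $g=\DD(Pu+GRg)$, and $Pu+GRg\in\cH_w^j$.

\emph{Proof of} (3). By (1) and \eqref{graph}, a cocycle $u\in\cH_w^{j-1}$ is the limit of
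the cocycles $u^{(\nu)}-B\DD u^{(\nu)}\in\cH_T^{j-1}$. Likewise a cocycle $f\in\cH_w^j$ is
the limit of the cocycles $\Pi f+\DD\big((Bf)^{(\nu)}\big)\in\cH_T^j$.
\end{proof}

\section{Comparison of Dolbeault and \texorpdfstring{$CR$}{CR} cohomologies}\label{sec5}

\subsection{Coherent sheaves}

\begin{thm}\label{main}
Let $M_0\hookrightarrow M_-$ be the canonical embedding of any $\nt$-reductive compact
homogeneous $CR$ manifold. Let $\cF$ be a coherent analytic sheaf on $M_-$ and $j\geq0$.
Assume \eqref{range} or, more generally, that $C(i)$ holds for $j\leq i\leq j+\hd(\cF)$.
Then
\[
H^j(M_-,\cF)\longrightarrow H^j(M_0,\cF)
\]
is an isomorphism of finite dimensional spaces, and restriction is injective in degree
$j+1$.

If $\cF$ is locally free, the same holds for the restriction \eqref{ressmooth} to the
smooth tangential cohomology, which moreover has dense image in degree $j-1$.
\end{thm}

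\begin{proof}
By Lemma~\ref{YC} we may assume the conditions $C(i)$. Choose sublevel sets
$D_1\Subset D_2\Subset\cdots$ of a strictly plurisubharmonic exhaustion function of $X$,
and positive numbers $t_\nu\nearrow\infty$, such that
\[
M_0\subset D_1,\qquad D_\nu\subset X_{t_\nu},\qquad X_{t_\nu+1}\subset D_{\nu+1}.
\]
We claim that for every $\nu$:
\begin{itemize}
\item[(a)] $H^j(M_0,\cF)$ is spanned by the classes of finitely many cocycles on $D_\nu$;
\item[(b)] a cocycle of degree $j$ or $j+1$ on $D_{\nu+1}$ which is exact near $M_0$ is
exact on $D_\nu$;
\item[(c)] a cocycle of degree $j-1$ or $j$ on $D_{\nu+1}$ is a limit, on $D_\nu$, of
cocycles on $X$.
\end{itemize}
These statements concern only the complexes $C^\bullet$, so in proving each of them we are
free to choose a twisted resolution. We take one on $D_{\nu+3}$ and apply
Proposition~\ref{homotopy} with $T=t_{\nu+2}$. By Lemma~\ref{twist}, cocycles of
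$C^\bullet$ lift to cocycles of $\cT^\bullet$, and a lift is exact near $M_0$ if its image
is. By Lemma~\ref{fourier}, the germs of sections of $\cT^l$ along $M_0$ are the elements
of $\bigcup_{t>0}\cH_t^l$. Moreover, sections on $D_{\nu+1}$ belong to $\cH^l_{t_\nu}$, and
$\cH^l_{t_\nu}$ maps continuously to $\Gamma(D_\nu,\cT^l)$. An identity between holomorphic
sections on $X_t$ holds as soon as it holds on $M_0$.

Hence (1) identifies $H^j(M_0,\cF)$ with $\Hf$, which gives (a). Statement (2) with
$w=e^{t_\nu m}$ gives (b). Statement (3) shows that a cocycle of degree $j-1$ or $j$ on
$D_{\nu+1}$ is a limit on $D_\nu$ of cocycles on $D_{\nu+2}$. This holds for every $\nu$,
and iterating it with summable errors gives (c).

To prove injectivity, let $f\in C^l(X)$, with $l=j$ or $j+1$, be a cocycle which is exact
near $M_0$. By (b), $f=du_\nu$ on $D_{\nu+1}$ for every $\nu$. The difference
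$u_{\nu+1}-u_\nu$ is a cocycle of degree $l-1$ on $D_{\nu+1}$. By (c) we can successively
modify $u_{\nu+1}$ by a global cocycle so that this difference is as small as we like on
$D_\nu$. Then the $u_\nu$ converge to some $u\in C^{l-1}(X)$, and $du=f$.

To prove surjectivity, use (a) to represent a given class by cocycles
$f_\nu\in C^j(D_{\nu+1})$. By (b), $f_{\nu+1}-f_\nu=du_\nu$ on $D_\nu$. Since $D_\nu$ is
Runge in $X$, global sections of a coherent sheaf are dense among its sections on $D_\nu$.
So we can successively modify $f_{\nu+1}$ by a global coboundary to make $u_\nu$ as small
as we like. The formulas $f=f_\nu+d\sum_{\mu\geq\nu}u_\mu$ on $D_\nu$ then define a global
cocycle in the given class. By Lemma~\ref{derham}, this proves the first part.

If $\cF$ is locally free, take $\cP^0=\pi^*\cF$ and $\DD=d$. The smooth sections are those
lying in $\cH_w$ for all polynomial weights, so $B$ preserves them. Thus (1) also
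identifies $H^j_\infty(M_0,\cF)$ with $\Hf$, and (2) shows that
$H^{j+1}(M_0,\cF)\to H^{j+1}_\infty(M_0,\cF)$ is injective. Finally, by (3) and (c), global
cocycles are dense among the smooth cocycles of degree $j-1$.
\end{proof}

In particular, the isomorphisms of \cite[Theorems 6.6 and 6.8]{MN} do not require {\HNR}.

\begin{cor}\label{concave}
If $M_0$ is $r$-pseudoconcave, then \eqref{res} is an isomorphism of finite dimensional
spaces for every coherent $\cF$, whenever $j<r-\hd(\cF)$ or $j>n-r$. In particular,
\[
H^{p,j}(M_-)\simeq H^{p,j}(M_0)\quad\text{for all $p$, if $j<r$ or $j>n-r$.}
\]
\end{cor}

Before giving an example we recall the definition of {\HNR}. Let $\wt$ be the largest
subalgebra with $\vt\subset\wt\subset\vt+\bar\vt$. By \cite[Proposition 5.6]{MN} and its
proof, $(\kt_0,\wt)$ is $\nt$-reductive, and its nilpotent part $\wt_n$ gives an orthogonal
decomposition
\begin{equation}\label{split}
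\ut=\wt_n\oplus(\ut\cap\bar\wt).
\end{equation}
The pair $(\kt_0,\vt)$ is {\HNR} if $\wt_n$ is the nilradical of a parabolic subalgebra of
$\kt$.

\begin{exam}
Write the elements of $\slt_{2s+3}(\C)$ in blocks of sizes $(s,3,s)$, with $s\geq1$. Let
$\lt$ consist of the block diagonal matrices with scalar middle block. Let $\ut$ be spanned
by the strictly upper block triangular matrices and by one nonzero nilpotent $Z$ in the
middle $\slt_3(\C)$. Then $n=s^2+6s+1$, and $\ft_0$ is the six dimensional space of
Hermitian matrices in $\slt_3(\C)$ orthogonal to $Z$. A nonzero $\xi\in\ft_0$ has at least
two nonzero eigenvalues. Each of them occurs $s$ times with either sign as an eigenvalue of
$\ad(\xi)$ on the upper blocks. So $M_0$ is $2s$-pseudoconcave.

Suppose that {\HNR} held. The conjugation-invariant Levi factor of the parabolic subalgebra
would contain $\ft_0$. It would then contain $\slt_3(\C)$, whose proper reductive
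subalgebras have dimension at most four. So $Z$ would be orthogonal to $\wt_n$, and
\eqref{split} would give $Z^*\in\wt$, whence $[Z,Z^*]\in\vt+\bar\vt$. This is impossible,
because $[Z,Z^*]$ is a nonzero element of $\ft_0$. Thus the isomorphisms given here by
Corollary~\ref{concave} for $j>n-2s$ are not covered by \cite[Theorem 6.8]{MN}.
\end{exam}

\subsection{Homogeneous bundles}
For homogeneous bundles we can dispense with every condition on $M_0$. The argument is a
small divisor alternative of the kind used by Greenfield and Wallach \cite{GW} and, for
invariant complexes on compact groups, by Ara\'ujo \cite{Ar}.

\begin{thm}\label{dichotomy}
Let $\cF$ be a $\Kf$-homogeneous holomorphic vector bundle on $M_-$ and $j\geq0$. Each of
the maps \eqref{res} and \eqref{ressmooth} either is an isomorphism of finite dimensional
spaces or has infinite dimensional cokernel. In particular, for all $p$ and $j$,
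\[
H^{p,j}(M_-)\to H^{p,j}(M_0)\ \text{ is bijective}
\quad\Longleftrightarrow\quad\dim H^{p,j}(M_0)<\infty .
\]
\end{thm}

\begin{proof}
The operator $d$ is invariant, so the $\cF$-valued forms of index $m$ make up a finite
dimensional subcomplex $C_m^\bullet$. Let $\sigma_m$ be the largest number in $[0,1]$ such
that $\|d^*g\|\geq\sigma_m\|g\|$ for all cocycles $g\in C_m^j$. If $\sigma_m>0$, each such
$g$ equals $du$ for some $u\in C_m^{j-1}$ with $\|u\|\leq\|g\|/\sigma_m$. By
Lemma~\ref{fourier}, $C^\bullet(X)$ consists of the series whose terms decrease faster than
every exponential.

Consider \eqref{ressmooth}. Suppose first that $\sigma_m\geq m^{-s}$ for some $s$ and all
large $m$. Solving term by term, we find that both groups equal the finite dimensional
space $\bigoplus_mH^j(C_m^\bullet)$.

Otherwise, $\sigma_m$ is less than one and decreases faster than every power of $m$ along
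an infinite set $I$. For $m\in I$ put $a_m=\max\{\sigma_m,e^{-\sqrt m}\}$ and choose a unit
cocycle $g_m\in C_m^j$ with $\|d^*g_m\|\leq a_m$. Every bounded sequence $(c_m)_{m\in I}$
defines a smooth cocycle $f=\sum c_ma_mg_m$. If $f=f'+du$, with $f'\in C^j(X)$ and $u$
smooth, then taking the scalar product with $g_m$ gives
\[
|c_m|\,a_m\leq\|f'_m\|+a_m\|u_m\| .
\]
Hence $c_m\to0$. Since $\ell^\infty/c_0$ is infinite dimensional, so is the cokernel.

For \eqref{res} the proof is the same. The first case is now $\sigma_m^{1/m}\to1$. In the
second case there is $c>0$ with $\sigma_m\leq e^{-cm}$ on an infinite set, and we take
$a_m=e^{-cm}$.
\end{proof}

\begin{cor}
Fix an integer $q$. The map \eqref{res} is bijective for all $j>q$ and all algebraic
coherent sheaves $\cF$ if and only if $\dim H^j(M_0,\cE)<\infty$ for all $j>q$ and all
algebraic homogeneous line bundles $\cE$.
\end{cor}

\begin{proof}
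Necessity follows from Theorem~\ref{dichotomy}. Conversely, $M_-$ embeds equivariantly in a
projective space. So every algebraic $\cF$ lies in an exact sequence of algebraic sheaves
$0\to\cF'\to\cE\to\cF\to0$, with $\cE$ a sum of homogeneous line bundles. By
Theorem~\ref{dichotomy}, restriction is bijective for $\cE$ in degrees $j>q$. All groups
vanish for $j>n$ by Lemma~\ref{derham}. We argue by descending induction on $j$. The long
exact sequences give first surjectivity in degree $j$ for all $\cF$. Applying this to
$\cF'$, they then give injectivity.
\end{proof}

In the second case of Theorem~\ref{dichotomy}, restriction can also have a kernel. Our
example combines Nagata's unipotent groups \cite{Na} with small divisors like those found
by Arnol'd \cite{Arn} near elliptic curves.

\begin{exam}\label{nine}
Let $\Kf=\SL_2(\C)^9$, with standard triples $(e_i,h_i,e_i^*)$ in the factors. Let
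$p_1,\dots,p_9\in\C^3$ represent distinct points of a smooth plane cubic $\Sigma$, and let
$\Vf=\Uf$ have Lie algebra
\[
\ut=\Big\{\sum a_ie_i\ \Big|\ \sum a_ip_i=0\Big\}.
\]
We fix $p_1,\dots,p_8$ and let $p_9$ vary continuously over a small disc of $\Sigma$. We
show that \textsl{for a residual set of $p_9$ the map $H^{0,1}(M_-)\to H^{0,1}(M_0)$ is not
injective}.

Realize $W_l=(S^{2l}\C^2)^{\otimes9}$ as the polynomials of degree at most $2l$ in each of
$x_1,\dots,x_9$, with $e_i=\partial/\partial x_i$. On functions of type $W_l$ the Kohn
Laplacian acts through $\sum Z_a^*Z_a$, where $(Z_a)$ is an orthonormal basis of $\ut$.
This operator commutes with $\sum h_i$, so it preserves the homogeneous polynomials of
degree $3l$. Let $\mu_l$ be its second smallest eigenvalue on them, counted with
multiplicity. It depends continuously on $p_9$.

The kernel on this subspace consists of the polynomials $\varphi(\sum x_ip_i)$, where
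$\varphi$ is a ternary form of degree $3l$ with multiplicity at least $l$ at the nine
points. It is thus $H^0(\cO(l\Sigma))$ on the blow-up of these points, where $\Sigma$ now
denotes the strict transform. Let $\theta\in\mathrm{Pic}^0(\Sigma)$ be its normal bundle.
The sequences $0\to\cO((a-1)\Sigma)\to\cO(a\Sigma)\to\theta^a\to0$ and the vanishing of
$H^1(\cO)$ show that the kernel has dimension one if $\theta$ has infinite order, and
dimension two if $\theta$ has order exactly $l$. So $\mu_l>0$ in the first case and
$\mu_l=0$ in the second.

The point $\theta$ runs over an open subset of $\mathrm{Pic}^0(\Sigma)$, where torsion
points of large order are dense. By Baire's theorem, for a residual set of $p_9$ we have
$0<\mu_l<e^{-l^2}$ for infinitely many $l$. For these $l$ take unit eigenfunctions $u_l$ of
type $W_l$ with eigenvalue $\mu_l$, and put $u=\sum e^{-l}u_l$. Then $u$ is real-analytic
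on $M_0$, and $du\in C^1(X)$ because $\|du_l\|\leq e^{-l^2/2}$. Any other primitive of $du$
differs from $u$ by a $CR$ function, which is orthogonal to all $u_l$. Its component of
type $W_l$ therefore has norm at least $e^{-l}$, and it does not extend to $X$.
\end{exam}

\subsection{The converse under the \texorpdfstring{\HNR}{HNR} condition}
We begin with the case where $\ut$ itself is the nilradical of a parabolic subalgebra.

\begin{lem}\label{horo}
Assume that $\Vf$ is connected and that $\Uf$ is the unipotent radical of a parabolic
subgroup $\Qf$. Let $\xi\in\ft_0$ be nonzero and $0\leq j\leq n-e_+(\xi)$. Then there is a
coherent sheaf $\cF$ on $M_-$ with
\[
\hd(\cF)\leq\max\{0,e_-(\xi)-j\},\qquad\dim H^j(M_-,\cF)=\infty .
\]
If $j\geq e_-(\xi)$, one can take for $\cF$ a homogeneous bundle.
\end{lem}

\begin{proof}
Let $\Gf\supset\Lf$ be the conjugation-invariant Levi factor of $\Qf$, and put
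$\Gf_0=\Gf\cap\Kf_0$. Then $\ft_0$ is the orthogonal complement of $i\,\mathrm{Lie}(\Vf_0)$
in $i\,\mathrm{Lie}(\Gf_0)$. Choose a maximal torus of $\Gf_0$ and positive roots
$\Phi^+=\Phi_{\Gf}^+\sqcup\Phi_1$ of $\Kf$ such that the roots of $\ut$ are $-\Phi_1$. We
identify weights with Hermitian elements of the Cartan subalgebra. Let $\rho$ be the half
sum of $\Phi^+$, and let $\zeta$ be the sum of $\Phi_1$. Then $\zeta$ is orthogonal to
$\Phi_{\Gf}^+$ and positive on $\Phi_1$.

For a $\Gf$-dominant weight $\mu$, let $E_\mu$ be the irreducible $\Gf$-module of highest
weight $\mu$, and let $\cE_\mu$ be the associated bundle on $P=\Kf/\Qf$. By Bott's theorem
\cite{Bo}, $H^a(P,\cE_\mu)\neq0$ exactly when $\mu+\rho$ is regular and is negative on
precisely $a$ positive roots.

The weights $\mu$ for which $E_\mu$ occurs in $\cO(\Gf/\Lf)$ form a finitely generated
monoid. The convex cone they span is the momentum cone of $T^*(\Gf_0/\Vf_0)$, that is, the
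set of $\Gf$-dominant elements of $\Ad(\Gf_0)\ft_0$; see \cite[Theorem 4.9 and \S7]{Sj}.
This rational polyhedral cone contains the dominant conjugate of $-\xi$. So it contains a
nonzero rational point having the same sign (positive, negative or zero) on every root.
Some positive multiple $\eta$ of this point lies in the monoid. By \eqref{levi},
\[
e_\pm(\xi)=\#\{\alpha\in\Phi_1\mid\pm(\eta,\alpha)>0\}.
\]

The bundle $p:M_-\to P$ has the Stein fiber $\Gf/\Lf$. For every $m_0$, the sum
$\bigoplus_{m=1}^{m_0}\cE_{m\eta}$ is a direct summand of $p_*\cO$. For $\cG$ coherent on
$P$ we have $p_*p^*\cG=\cG\otimes p_*\cO$, and the higher direct images vanish. Hence
\[
\dim H^j(M_-,p^*\cG)\geq\sum_{m\geq1}\dim H^j(P,\cG\otimes\cE_{m\eta}).
\]
As $\hd(p^*\cG)\leq\hd(\cG)$, it suffices to find a suitable $\cG$ for which infinitely
many terms are nonzero. Put $e=e_-(\xi)$.

\emph{The case $j\geq e$.} Intersect a small ball centered at $\eta$ with the open
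$\Gf$-dominant chamber. For small $\epsilon>0$ this convex set contains the regular points
$\eta\pm\epsilon\zeta+\epsilon^2\rho$. They are negative on $e$ and on $n-e_+(\xi)$
positive roots, respectively. A generic path between them crosses one wall at a time. So
there is an element $y$ of the Weyl group whose chamber is $\Gf$-dominant, contains $\eta$
in its closure, and is negative on exactly $j$ positive roots. Take
$\cG=\cE_{y\rho-\rho}$. Then $\cG\otimes\cE_{m\eta}$ has the direct summand
$\cE_{m\eta+y\rho-\rho}$, whose $H^j$ is nonzero for every $m$.

\emph{The case $j<e$.} Let $\Bf^-\subset\Qf$ be the negative Borel subgroup and $o$ the
base point of $\Kf/\Bf^-$. Let $\Bf'$ be the Borel subgroup whose roots are positive on
$\eta+\epsilon\rho$. Its roots in $\Phi^+$ form the set
$\Psi=\{\alpha\in\Phi^+\mid(\eta,\alpha)\geq0\}$, which contains $\Phi_{\Gf}^+$. Hence
$\tilde\Sigma=\overline{\Bf'o}$ has codimension $e$ and is the inverse image of a Schubert
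variety $\Sigma\subset P$. Schubert varieties are normal and Cohen--Macaulay
\cite[Chapter 3]{BK}.

The line bundle of weight $\eta$ has a $\Bf'$-semi-invariant section without zeros on
$\Bf'o$. The boundary divisors of $\tilde\Sigma$ have the form $\overline{\Bf's_\alpha o}$
with $\alpha\in\Psi$. By Chevalley's formula \cite{Ch}, the section has order
$\langle\eta,\alpha^\vee\rangle\geq0$ along such a divisor. So it is regular on
$\tilde\Sigma$. Taking its powers and applying the Borel--Weil theorem to the fibers of
$\tilde\Sigma\to\Sigma$, we find that $\cG_0=\cO_\Sigma$ satisfies
\[
\hd(\cG_0)=e,\qquad H^0(P,\cG_0\otimes\cE_{m\eta})\neq0\quad\text{for all }m\geq1 .
\]
Since $\cE_\zeta$ is ample, there are exact sequences
$0\to\cG_{a+1}\to\mathcal{A}_a\to\cG_a\to0$ for $0\leq a<j$, in which $\mathcal{A}_a$ is a
sum of powers of $\cE_{-\zeta}$. Then $\hd(\cG_j)\leq e-j$. For $a<e$ and large $m$, Bott's
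theorem gives $H^a(P,\mathcal{A}_a\otimes\cE_{m\eta})=0$. Thus the connecting maps embed
$H^0(P,\cG_0\otimes\cE_{m\eta})$ in $H^j(P,\cG_j\otimes\cE_{m\eta})$, and we take
$\cG=\cG_j$.
\end{proof}

\begin{thm}\label{converse}
Assume that $(\kt_0,\vt)$ is {\HNR}, and let $j,h\geq0$. The following are equivalent.
\begin{itemize}
\item[(i)] Every nonzero $\xi\in\ft_0$ satisfies $e_+(\xi)>n-j$ or $e_-(\xi)>j+h$.
\item[(ii)] For every coherent $\cF$ with $\hd(\cF)\leq h$, the map \eqref{res} is an
isomorphism of finite dimensional spaces.
\item[(iii)] For every such $\cF$, the group $H^j(M_-,\cF)$ is finite dimensional.
\end{itemize}
For $h=0$ they are also equivalent to the surjectivity of \eqref{res} for all homogeneous
bundles.
\end{thm}

\begin{proof}
Theorem~\ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial.
Assume that (i) fails, so that $j\leq n-e_+(\xi)$ and $e_-(\xi)\leq j+h$ for some
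$\xi\neq0$. Direct image under the finite covering $\Kf/\Vf^\circ\to\Kf/\Vf$ preserves
cohomology, homological dimension and homogeneity. So we may assume that $\Vf$ is
connected.

Let $\Wf$ be the connected algebraic group with Lie algebra $\wt$, and let
$q:M_-\to M'=\Kf/\Wf$ be the projection. Put $n'=\dim\wt_n$. By \eqref{split}, the fiber
$\Wf/\Vf$ has complex dimension $n-n'$, and the compact orbit $(\Wf\cap\Kf_0)/\Vf_0$ in it
has real dimension $2(n-n')$. So the fiber is a flag manifold. Its Hodge groups $H^{b,a}$
vanish for $a\neq b$, and they are nonzero trivial $\Wf$-modules for $0\leq a=b\leq n-n'$.
If $\Omega_q^b$ is the bundle of $b$-forms along the fibers of $q$, Leray's spectral
sequence gives
\begin{equation}\label{leray}
H^j(M_-,q^*\cF'\otimes\Omega_q^b)\simeq H^{j-b}(M',\cF')\otimes H^{b,b}(\Wf/\Vf)
\end{equation}
for every coherent $\cF'$ on $M'$.

The space $\ft_0$ is the same for $\vt$ and for $\wt$. If $Z\in\ut\cap\bar\wt$, then
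$[\ut,Z^*]\subset\wt$, so $Z$ lies in the kernel of $\cL_\xi$. Hence the numbers
$e_\pm(\xi)$ are also the same. Put $j'=\min\{j,n'-e_+(\xi)\}$ and $b=j-j'$. Then
$0\leq b\leq n-n'$, and either $j'=j$ or $j'\geq e_-(\xi)$. Lemma~\ref{horo} gives a sheaf
$\cF'$ on $M'$ with $\hd(\cF')\leq h$ and $\dim H^{j'}(M',\cF')=\infty$. By \eqref{leray},
(iii) fails.

When $h=0$ the sheaf so obtained is a homogeneous bundle. By Theorem~\ref{dichotomy},
\eqref{res} is not surjective for it.
\end{proof}

Our last example shows that Theorem~\ref{converse} fails without {\HNR}, and that $C(j)$ is
strictly weaker than $Y(j)$. The mechanism is the essential pseudoconcavity of Hill and
Nacinovich \cite{HN}.

\begin{exam}
Let $\Kf=\SL_2(\C)^3$ and let $\omega$ be a primitive cube root of unity. Put
$H=h_1+h_2+h_3$ and $Z_\pm=\sum_a\omega^{\pm a}e_a$. Let $\Vf$ be connected, with
$\lt=\C H$ and $\ut=\C Z_++\C Z_-$, so that $n=2$. The element $\xi=\sum_a(e_a+e_a^*)$
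belongs to $\ft_0$, and $\cL_\xi=0$. Thus $Y(0)$, $Y(1)$ and $Y(2)$ all fail.

A form of degree $0$ or $2$ is a function $f$ on $\Kf_0$ on which $H$ acts by a fixed
scalar. Since $[Z_\pm,Z_\pm^*]=H$, we have $\|Z_\pm f\|^2=\|Z_\pm^*f\|^2+O(\|f\|^2)$. So in
both degrees $\|df\|^2+\|d^*f\|^2+\|f\|^2$ controls the derivatives of $f$ along $Z_\pm$
and $Z_\pm^*$. These four fields generate $\kt$, because
$[Z_+,Z_-^*]=\sum_a\omega^{2a}h_a$ has distinct eigenvalues on $e_1,e_2,e_3$.
H\"ormander's subelliptic estimate \cite{Ho} then gives $C(0)$ and $C(2)$. By
Theorem~\ref{main}, the map $H^2(M_-,\cF)\to H^2(M_0,\cF)$ is an isomorphism of finite
dimensional spaces for every coherent $\cF$, although $M_0$ is not $1$-pseudoconcave.
\end{exam}

\end{document}
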